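\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\textbf{VISCOUS SELF-SCREENING ATMOSPHERES WITH EXACTLY THE HAWKING ENTROPY}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The self-screening atmosphere of Zurek, Page and 't Hooft, with $p=(\gamma-1)\rho$, has $c=4\gamma/(7\gamma-6)$ times the entropy of a black hole of the same mass $M$. Brevik proposed that a bulk viscosity $\zeta$ removes the discrepancy when $\gamma$ is tuned to lie just below $4/3$. We calculate the entropy for an arbitrary weak viscous stress. The proposed tuning fails, but for large $M$ exact agreement can be reached for every $1<\gamma<2$ and every $\zeta>0$. The least ratio of viscous stress to pressure that achieves this is asymptotically $\gamma\ln c/\ln M$. In free evaporation the agreement cannot last. When the radiated energy is returned by an ingoing beam, we construct exact stationary solutions of the Einstein and Navier--Stokes equations with Hawking's temperature and entropy. They exist for every constant $\zeta>0$, with an essentially arbitrary equation of state at high density.
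\end{abstract}

\section{Introduction}

In the model of 't Hooft \cite{hooft}, studied earlier by Zurek and Page \cite{zurek}, the Hawking radiation \cite{hawking} around a black hole is a static fluid whose weight is included in Einstein's equations. A dense layer then replaces the horizon, and a negative mass sits at the origin. For $p=(\gamma-1)\rho$ and large $M$, these authors found by matching approximate solutions that the entropy $S$ of the fluid obeys, in Planck units,
\begin{equation}
\frac{S}{S_H}\to c\equiv\frac{4\gamma}{7\gamma-6},\qquad S_H=4\pi M^2. \tag{1}
\end{equation}
Radiation gives $c=8/5$. Only the stiff fluid, $\gamma=2$, gives $c=1$. Brevik \cite{brevik} suggested that a bulk viscosity $\zeta$ could restore Hawking's value for ordinary matter. Working in a slowly varying approximation, he proposed as the condition that the total pressure, viscous part included, be $\rho/3$, with $\gamma$ a little below $4/3$.

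The inviscid solutions have since been classified rigorously \cite{anast,dounis}. An entropy proportional to the area was found for stiff stars \cite{banks}. Hawking's coefficient itself has been obtained for a family of self-similar, generally anisotropic configurations \cite{riojas}, and for a semiclassical configuration that violates Tolman's law \cite{yokokura}. These have interiors different from 't Hooft's. Steady viscous winds from black holes were studied by Kapusta \cite{kapusta}, with gravity neglected. We know of no calculation of the entropy of the viscous self-screening atmosphere itself.

That calculation is carried out here. Viscosity turns out to act by making the dense layer hotter than Tolman's law prescribes, and the effect accumulates over the whole redshift between the layer and the exterior. The resulting entropy formula, Eq.~(24), covers arbitrary weak bulk and shear stresses. We find that the condition of \cite{brevik} is incorrect, but that $S=S_H$ can be reached for \emph{every} $1<\gamma<2$ and \emph{every} $\zeta>0$, and we determine the least stress required. We then drop the slowly varying approximation. The equality $S=S_H$ cannot be maintained during free viscous evaporation, but we prove that it holds permanently for certain exact solutions in which the lost energy is replaced.

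\section{Einstein's equations}

We use the line element
\begin{equation}
ds^2=-e^{2\alpha(r,t)}dt^2+e^{2\beta(r,t)}dr^2+r^2d\Omega^2 \tag{2}
\end{equation}
and the abbreviations
\begin{equation}
N=e^{\alpha},\qquad Q=e^{-2\beta}=1-\frac{2m}{r},\qquad \omega=e^{\alpha+\beta}. \tag{3}
\end{equation}
As in \cite{hooft}, the fluid has no chemical potential, so that $Ts=\rho+p$ and $dp=s\,dT$. If $p=(\gamma-1)\rho$ with $1<\gamma<2$, then $p$ is a fixed multiple of $T^n$, where $n=\gamma/(\gamma-1)>2$, and $c=4n/(n+6)$.

The energy-momentum tensor is the usual one \cite{weinberg},
\begin{equation}
T_{\mu\nu}=\rho U_\mu U_\nu+(p-\zeta\theta)(g_{\mu\nu}+U_\mu U_\nu)-2\eta\sigma_{\mu\nu}, \tag{4}
\end{equation}
with expansion $\theta$, shear $\sigma_{\mu\nu}$ and shear viscosity $\eta$. We write the radial and tangential pressures in the rest frame as $P=(1-\xi)p$ and $P_\perp=(1-\xi_\perp)p$. Let $v$ be the radial velocity measured at fixed $r$, and let $\Gamma=(1-v^2)^{-1/2}$. The $tr$ component of Einstein's equations reads
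\begin{equation}
\dot m=-4\pi r^2e^{\alpha-\beta}(\rho+P)\Gamma^2v. \tag{5}
\end{equation}
A fluid at rest, as assumed in \cite{brevik}, thus has $\dot\beta=0$ and no viscous stress. The velocity must be retained.

Define
\begin{equation}
\Theta=N\Gamma\,\frac{\rho+P}{s}. \tag{6}
\end{equation}
For a fluid at rest this is the redshifted temperature $NT$. The Hawking boundary condition is imposed on a sphere $r=R>2M$:
\begin{equation}
m(R)=M,\qquad \omega(R)=1,\qquad \Theta(R)=T_H\equiv\frac1{8\pi M}. \tag{7}
\end{equation}
Note that $\Theta(R)$ is the energy carried through this sphere per unit of entropy. The entropy inside is
\begin{equation}
S=\int_0^R4\pi r^2e^\beta\,\Gamma s\,dr. \tag{8}
\end{equation}
Limits $M\to\infty$ are taken at fixed $R/M$.

In this section and the next we adopt the slowly varying approximation of \cite{brevik}: terms of second order in velocities and time derivatives are dropped, while the viscous stresses are kept. At each instant one then has
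\begin{equation}
m'=4\pi r^2\rho,\qquad \alpha'=\frac{m+4\pi r^3P}{r^2Q},\qquad P'=-(\rho+P)\alpha'+\frac{2(P_\perp-P)}{r}. \tag{9}
\end{equation}
The expansion is $\theta=\dot\beta/N+(\omega r^2e^{-\beta}v)'/(\omega r^2)$. By (5) and (9), the term containing $\omega'$ cancels $\dot\beta/N$, leaving
\begin{equation}
\theta=r^{-2}\,(r^2e^{-\beta}v)'. \tag{10}
\end{equation}

We need some properties of (9) that do not depend on the equation of state. Put
\begin{equation}
z=8\pi r^2P,\qquad \nu=1+\frac{\rho}{P},\qquad \chi=\frac{P_\perp}{P}-1,\qquad b=2+2\chi+\frac\nu2. \tag{11}
\end{equation}
Here $\nu$ and $\chi$ may be prescribed continuous functions of $r$, or smooth functions of $P$. We assume only that $2<\nu_-\le\nu\le\nu_+$ with fixed $\nu_\pm$, that $|\chi|\le1/2$, and that $\delta\equiv z(R)>0$. Equations (9) become
\begin{equation}
rQ'=1-Q-(\nu-1)z,\qquad \frac{rz'}{z}=b-\frac{\nu(1+z)}{2Q},\qquad \frac{r\omega'}{\omega}=\frac{\nu z}{2Q}. \tag{12}
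\end{equation}

The inward integration always reaches the origin, as is known for perfect fluids \cite{anast}. Indeed, $\Phi=(1+z)^2/(zQ)$ satisfies
\[
\frac{r\Phi'}{\Phi}=1+b\,\frac{z-1}{z+1}+\Big(\frac\nu2-1\Big)\frac{1+z}{Q}\ge1-b .
\]
Hence $(1+z)/Q\le\Phi$ stays bounded as $r$ decreases to any positive value. By (12), so do the logarithmic derivatives of $Q$, $z$ and $\omega$, and none of these functions can vanish or diverge.

Next introduce the positive functions
\begin{equation}
W=\omega r(1+z),\qquad J=\omega rQ. \tag{13}
\end{equation}
The combination $(W-J)/2$ is the Tolman mass, whose differential identity is familiar from work on compactness bounds \cite{andreasson}. From (9) and (12),
\begin{equation}
W'=\omega+(b+1)\omega z,\qquad J'=\omega-\Big(\frac\nu2-1\Big)\omega z,\qquad r\alpha'=\frac{W}{2J}-\frac12 . \tag{14}
\end{equation}

Consider any sequence of solutions with $m(R)=M$ and $\omega(R)=1$, along which $\delta\to0$ and $R/M$ tends to a finite limit greater than 2. Until Eq.~(18) we measure lengths in units of $M$. The letter $C$ denotes constants that are uniform along the sequence, and $X\asymp Y$ means $1/C\le X/Y\le C$ for its late members.

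By (14), $1\le rW'/W\le1+b$. Since $W(R)=R(1+\delta)$, we have $W\le(1+\delta)r$, and $W$ is bounded below by a fixed positive multiple of a power of $r$. The upper bound gives $\omega(1+z)\le1+\delta$, and hence $|J'|\le C$. Thus, on all of $(0,R]$,
\begin{equation}
\omega z\le C,\qquad J\le C,\qquad N^2z=\frac{J\omega z}{r}\le\frac Cr. \tag{15}
\end{equation}

For $r>2$ we have $Q\ge1-2/r$, because $m\le1$. Equations (12) then give $z=O(\delta)$, $m\to1$ and $\omega\to1$ at each such $r$, so that $N^2\to1-2/r$.

Now fix $r_1<2$, and suppose that $\omega(r_1)\ge\omega_0>0$ along a subsequence. As $\omega$ increases with $r$, (15) bounds $z$ on $[r_1,R]$, and so $m'$ is uniformly bounded there. Consequently $m\ge1/2$ on $[2-d,R]$ for some fixed $d\in(0,2-r_1)$ and all late members. On this interval
\[
(N^2)'=\frac{\omega^2}{r}\Big(\frac{2m}{r}+z\Big)\ge\frac{\omega_0^2}{R^2}.
\]
It follows that $N^2\ge d\,\omega_0^2/R^2$ for all $r\ge2$, which contradicts $N^2\to1-2/r$ for $r$ close to 2. We have shown that
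\begin{equation}
\omega\to0\quad(r<2),\qquad \omega\to1\quad(r>2). \tag{16}
\end{equation}

Integrate the first of Eqs.~(14) from $0$ to $R$, using $W(0)=0$ and $\int\omega\,dr=R-2+o(1)$. The result is the sum rule
\begin{equation}
\int_0^R(b+1)\,\omega z\,dr=\int_0^R4\pi r^2\omega\,(\rho+3P+4P_\perp)\,dr\to2 . \tag{17}
\end{equation}

On compact subintervals of $(0,2)$, (16) gives $\omega z=W/r-\omega\ge1/C$, and therefore $J'\le-1/C$. Since $J$ is positive, applying this on a slightly longer interval gives $J\ge1/C$. On every such subinterval, then,
\begin{equation}
\omega z\asymp1,\qquad J\asymp1,\qquad N^2z\asymp1,\qquad |r\alpha'|\le C . \tag{18}
\end{equation}
Moreover $J'\le\omega$, so $J\ge J(1)-\omega(1)\ge1/C$ on $(0,1]$. There $\omega'/\omega=\nu\omega z/(2J)$ is bounded. Hence $\omega(0)>0$, and the central mass $m(0)=-J(0)/(2\omega(0))$ is finite and negative, as in 't Hooft's solution. For each solution, (12) now gives $rz'/z=b+O(r)$ with $b>2$, so the pressure is bounded at the origin.

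We return to Planck units. By (6) and (8), with $S_H=M/(2T_H)$,
\begin{equation}
\frac{S}{S_H}=\int_0^R\nu\,\omega z\,\frac{T_H}{\Theta}\,\frac{dr}{M}. \tag{19}
\end{equation}
Without viscous stress, $\chi=0$ and $\Theta$ is constant, which is Tolman's law. Equation (17) then places all limit points of $S/S_H$ between $c_-T_H/\Theta$ and $c_+T_H/\Theta$, where
\[
c_\pm=\frac{4\nu_\pm}{\nu_\pm+6},\qquad 1<c_-\le c_+<4 .
\]
This contains (1). It also shows that no equation of state in our class, linear or not, gives Hawking's entropy in equilibrium at the Hawking temperature.

\section{Discussion of the slowly varying solutions}

Let $p=(\gamma-1)\rho$ and impose (7). We allow arbitrary continuous profiles $\xi(r)$ and $\xi_\perp(r)$, of either sign and possibly depending on $M$, subject to
\begin{equation}
\varepsilon\equiv\sup_r\max(|\xi|,|\xi_\perp|)=O(1/\ln M). \tag{20}
\end{equation}
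Then $\nu=n+(n-1)\xi/(1-\xi)$, $\chi=O(\varepsilon)$ and $\delta\asymp M^{2-n}$. The results of Sec.~2 therefore apply as $M\to\infty$.

We first find the depth of the gravitational well. Put $\ell=\ln(R/r)$ and $V(r)=\int_r^R|\alpha'|\,dr$. By (14), $r\alpha'\ge-1/2$, so $V$ exceeds $\alpha(R)-\alpha(r)$ by at most $\ell$. The last of Eqs.~(9) reads $d\ln P=-\nu\,d\alpha+2\chi\,d\ln r$, and integrating it gives
\begin{equation}
[\,n-2+O(\varepsilon)\,]\,V=(n-2)\ln M+\ln(N^2z)+O(1+\ell). \tag{21}
\end{equation}
Using (15) at general $r$, and (18) at $r=M$, we obtain
\begin{equation}
V(r)\le C(\ln M+\ell),\qquad \alpha(R)-\alpha(M)=V(M)+O(1)=\ln M+O(1). \tag{22}
\end{equation}

Next, $\Theta=NT(1-\xi/n)$, so $\Theta^n$ is proportional to $N^nP$ up to a factor $1+O(\varepsilon)$. The same equation for $P$, together with $(n-1)/n=1/\gamma$, yields the viscous correction to Tolman's law:
\begin{equation}
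\ln\frac{\Theta(r)}{T_H}=\frac1\gamma\int_r^R\frac{\xi\,\alpha'}{1-\xi}\,dr+O\big(\varepsilon(1+\ell)\big). \tag{23}
\end{equation}
By (20) and (22), the right hand side is at most $C+C\varepsilon\ell$ in magnitude. For large $M$ the integrand of (19) is therefore bounded by $C(R/r)^{1/2}$, which is integrable.

Let $I=\int_M^R\xi\alpha'\,dr$, a bounded quantity. At fixed $r/M<2$, Eqs.~(18), (22) and (23) give $\ln(\Theta/T_H)=I/\gamma+O(\varepsilon)$. At fixed $r/M>2$ we have $z\to0$. Finally, $\nu/(b+1)\to c/2$ uniformly. Thus the difference between the integrand of (19) and $\frac12c\,e^{-I/\gamma}(b+1)\omega z$ tends to zero for every $r/M\neq2$. Dominated convergence and the sum rule (17) now give our entropy formula:
\begin{equation}
\frac{S}{S_H}=\frac{4\gamma}{7\gamma-6}\,\exp\Big(-\frac1\gamma\int_M^R\xi\,\alpha'\,dr\Big)+o(1). \tag{24}
\end{equation}
Since the sequence of profiles was arbitrary, the error is uniform for bounded $\varepsilon\ln M$. The tangential stress has dropped out, so shear viscosity matters only through its contribution to $\xi$.

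Hawking's value requires $I=\gamma\ln c+o(1)$, whereas (22) gives $|I|\le\varepsilon(\ln M+O(1))$. Any family with $S=S_H$ therefore has $\liminf\varepsilon\ln M\ge\gamma\ln c$. This conclusion does not presuppose (20), because a sequence violating it would satisfy (20) automatically.

The bound is attained. Take $\xi=\xi_\perp$ constant, which is the ansatz of \cite{brevik}. At $\xi=0$ the ratio (24) tends to $c>1$, and at $\xi=2\gamma\ln c/\ln M$ it tends to $1/c<1$. At fixed large $M$, the entropy is continuous in $\xi$ between these values, by the integrable bound found above. Some intermediate $\xi$ thus gives $S=S_H$ exactly, and by (24) it obeys
\begin{equation}
\xi=\frac{\gamma+o(1)}{\ln M}\,\ln\frac{4\gamma}{7\gamma-6}. \tag{25}
\end{equation}
We conclude that \emph{for every $1<\gamma<2$ and all large $M$, a constant relative bulk stress of the size (25) gives exactly the Hawking entropy, and no profile of bulk and shear stresses does so with an asymptotically smaller maximum.} For radiation and a solar mass, $\ln M\simeq87$, the leading term is about $0.007$.

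The sign is the one required by evaporation. For pure bulk viscosity $\zeta\theta=\xi p$, and (10), with no source at the origin, gives
\begin{equation}
v=\frac{1}{\zeta r^2\sqrt Q}\int_0^r\xi p\,r^2\,dr. \tag{26}
\end{equation}
Positive $\xi$ and $\zeta$ thus mean $v>0$, and $\dot M<0$ by (5). At fixed $M$ the velocity tends to zero as $\zeta\to\infty$, with $\zeta\dot\beta$ finite. This is the limit considered in \cite{brevik}.

A large $\zeta$ is not needed, however. Fix any $\zeta>0$, put $a=(n-2)/n$, and take $\xi=\xi_\perp=\xi_0\phi(r)$ with $\xi_0=O(1/\ln M)$. Here $\phi$ rises smoothly from 0, for $1-2M/r\le M^{-a}$, to 1, for $1-2M/r\ge2M^{-a}$.

In the region $1-2M/r\ge M^{-a}$ we have $Q\ge M^{-a}$, and (23) gives $z\asymp M^{2-n}N^{-n}$. Integrating inwards, as long as $\omega\ge1/2$ we get $z=O(M^{-an/2})=o(M^{-a})$. By (12), $\ln\omega$ is then $o(1)$, so $\omega\ge1/2$ persists throughout the region. Also $1-m/M=o(M^{-a})$ there. Hence $N^2=(1-2M/r)(1+o(1))$ and $\alpha'>0$, which gives
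\[
I=\tfrac12\,a\,\xi_0\ln M+o(1).
\]
The intermediate value argument again yields $S=S_H$, now with $\xi_0\sim2\gamma\ln c/(a\ln M)$. Equation (26) gives $0\le v\le C/(\zeta M)$ everywhere. Thus \emph{for every $1<\gamma<2$, every constant $\zeta>0$ and all large $M$, there is an evaporating state with $S=S_H$ in which both the velocity and the relative viscous stress tend uniformly to zero as $M\to\infty$.}

Let us compare with the condition $P=P_\perp=\rho/3$ of \cite{brevik}. If $P$ is simply substituted for $p$ in 't Hooft's calculation, the ratio obtained is $8/5$, not 1. With the true entropy density the discrepancy is larger. For fixed $\gamma<4/3$ we have $n>4$ and $\nu=4$, so $P\propto N^{-4}$ and $\Theta\propto N^{1-4/n}$. On $M/2\le r\le M$, (18) gives $N\asymp\delta^{1/2}\asymp M^{1-n/2}$. This interval alone contributes enough to (19) to make
\begin{equation}
\frac{S}{S_H}\ge\frac1C\,M^{(n-2)(n-4)/(2n)}\to\infty . \tag{27}
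\end{equation}

\section{Discussion of the exact solutions}

From now on no slowness is assumed. We first ask whether the agreement can persist in time. The tensor (4) implies $T(sU^\mu)_{;\mu}=\zeta\theta^2+2\eta\sigma_{\mu\nu}\sigma^{\mu\nu}$. Suppose that (7) holds at all times on a fixed sphere $r=R$, and that no entropy passes through the origin. By (5) and (6), entropy leaves the sphere at the rate $4\pi R^2N\Gamma sv=-\dot M/T_H$. Therefore
\begin{equation}
\frac{d}{dt}(S-S_H)=\int_0^R4\pi r^2\omega\,\frac{\zeta\theta^2+2\eta\sigma_{\mu\nu}\sigma^{\mu\nu}}{T}\,dr . \tag{28}
\end{equation}
\emph{A freely evaporating atmosphere can keep $S=S_H$ over an interval of time only if its viscous stresses vanish throughout that interval.}

We therefore replace the escaping energy, by a device familiar from discussions of information loss. An ingoing beam of null dust, carrying no entropy, has the same luminosity $L$ as the outflowing fluid. It crosses the outer fluid without interacting. At $r=r_0$ it is absorbed on an ideal massless screen, which re-emits the energy as fluid. Inside the screen the fluid is at rest. The net energy flux vanishes everywhere, so a static metric satisfies the $tr$ equation exactly.

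We take $\eta=0$ and any constant $\zeta>0$. The equation of state may be any smooth function $p(\rho)$ with $dp/d\rho>0$ and with $p/\rho$ confined to a closed subinterval of $(0,1)$. We require $p=(\gamma-1)\rho$ only below some fixed density, however low. The ratio $r_0/M>2$ is fixed, subject to
\[
x_0\equiv(1-2M/r_0)^{-1/2}>\gamma .
\]
In particular $r_0/M$ may be as close to 2 as we please.

For $r>r_0$ put $x=1/(N\Gamma)$ and $y=(\rho+P)/x$, so that $\rho=xy-P$ and $\Theta=y/s$. Conservation of the fluid's energy, the normalization of $U^\mu$, and Euler's equation are, respectively,
\begin{equation}
4\pi r^2\omega\,y\,U^r=L,\qquad \frac1{x^2}=N^2+\Big(\frac{L}{4\pi r^2y}\Big)^2,\qquad P'=y\,x'. \tag{29}
\end{equation}
The velocity is $v=xL/(4\pi r^2y)$. Since $\theta=(\omega r^2U^r)'/(\omega r^2)$, the viscous law $\zeta\theta=p-P$ becomes
\begin{equation}
\frac{\zeta L}{4\pi r^2\omega}\Big(\frac1y\Big)'=p(\rho)-P . \tag{30}
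\end{equation}
The beam has energy density $L/(4\pi r^2N^2)$ in the static frame, and is separately conserved. The $tt$ and $rr$ equations are then
\begin{equation}
m'=4\pi r^2(\rho+q),\qquad \alpha'=\frac{m+4\pi r^3(P+q)}{r^2Q},\qquad q=\frac{(1+v)L}{4\pi r^2N^2}. \tag{31}
\end{equation}
The angular equations follow from the Bianchi identity.

At the screen we require $m$, $\alpha$, $\rho$ and the total radial pressure to be continuous. The induced metric and extrinsic curvature are then continuous, so the screen carries no surface stress. The pressure condition $P+q=p$ fixes the data just outside it:
\begin{equation}
\frac{v}{1+v}=\frac{L}{4\pi r_0^2N^2(\rho+p)},\qquad P=p-v(\rho+p). \tag{32}
\end{equation}

We provisionally normalize $t$ by $N(r_0)=1/x_0$, and label the solutions by three parameters $(\lambda,\tau,\kappa)$:
\begin{equation}
m(r_0)=M(1-\lambda M^{1-n/2}),\qquad T(r_0)=\tau T_Hx_0,\qquad L=\frac{64\pi\kappa M^3p_0^2}{\zeta}. \tag{33}
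\end{equation}
Here $p_0\asymp M^{-n}$ is the equilibrium pressure at the temperature $\tau T_H$. We must choose the parameters so that $m(R)=M$, $S=S_H$ and $\Theta(R)=T_H$.

Measure $r$ and $m$ in units of $M$, and $P$, $\rho$ and $y$ in units of $p_0$. For large $M$ only the linear part of the equation of state enters the outer region. Equations (29)--(32) form a regular initial value problem for $(m,\alpha,P,y)$: Eqs.~(30) and (31) give $y'$, $m'$ and $\alpha'$, and (29) then gives $x'$ and $P'$. The mass enters this problem, smoothly, only through the three numbers
\[
M^{1-n/2},\qquad M^2p_0=O(M^{2-n}),\qquad \frac{L}{M^2p_0}=O(M^{1-n}/\zeta),
\]
all of which tend to zero. When they vanish, the metric is Schwarzschild's and $x=(1-2M/r)^{-1/2}$. With $x$ as independent variable, the problem then reduces to
\begin{equation}
P_x=y,\qquad \kappa\,g\,y_x=y^2D,\qquad P(x_0)=x_0^n,\qquad y(x_0)=nx_0^{n-1}, \tag{34}
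\end{equation}
where $g=x^3(1-x^{-2})^4$, and $D=(\gamma-1)xy-\gamma P$ is the viscous stress $p-P$.

Let us analyse (34), moving outwards from $x_0$ towards $x=1$. The function $y$ cannot reach zero, by uniqueness. We have $D(x_0)=0$ and
\[
D_x=-y+\frac{(\gamma-1)xy^2}{\kappa g}\,D ,
\]
so $D>0$ for $x<x_0$. Hence $0<y\le y(x_0)$, and the solution exists on all of $(1,x_0]$. Its limiting pressure
\[
f(\kappa)=x_0^n-\int_1^{x_0}y\,dx
\]
is continuous in $\kappa$, by dominated convergence. As $\kappa\to\infty$ we have $y\to y(x_0)$ pointwise, and so $f\to(n-1)x_0^{n-1}(\gamma-x_0)<0$.

For small $\kappa$, consider $u=P/x^n$. It satisfies $u(x_0)=1$ and $u_x=D/[(\gamma-1)x^{n+1}]$. Substituting $D=\kappa gy_x/y^2$ and using $g\le x^{n+1}$, we find $0\le1-u\le\kappa/[(\gamma-1)y]$. Where $u>0$, the inequality $D\ge0$ gives $y\ge nu$, whence
\begin{equation}
u(1-u)\le\kappa/\gamma . \tag{35}
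\end{equation}
If $\kappa<\gamma/4$, then $u$ cannot fall to $1/2$, and $1-2\kappa/\gamma\le f\le1$. Thus $f\to1$ as $\kappa\to0$.

Whenever $f>0$, we have $P\ge f$ throughout, and $y$ has a positive limit at $x=1$. The limit of $D$ must then be zero, since $1/g$ is not integrable there. The viscous stress therefore dies out at large distances, and $\Theta\to\tau T_Hf^{1/n}$.

We can now choose the ranges of the parameters. Let $c_\pm$ be the constants of Sec.~2 for the given equation of state. Take $0\le\lambda\le1$ and $\tau_1\le\tau\le4$, with $1<\tau_1<c_-$. By the properties of $f$, there are $0<\kappa_1<\kappa_2$ such that $f>0$ on $[\kappa_1,\kappa_2]$ and
\begin{equation}
\tau_1f(\kappa_1)^{1/n}>1>4f(\kappa_2)^{1/n}. \tag{36}
\end{equation}
Fix $R/M$ so large that (36) remains true with $f^{1/n}$ replaced by the value of $\Theta(R)/(\tau T_H)$ given by (34). That value does not depend on $\tau$.

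On this compact box of parameters, the solutions of (34) have $y>0$ and $0<P<\rho$ for $r_0\le r\le R$. By continuous dependence on parameters, the exact outer solutions exist for all large $M$ and converge to them uniformly. We rescale $t$ to make $\omega(R)=1$. This multiplies $\Theta$ and $L$ by $1+o(1)$, and leaves $S$ unchanged.

Inside the screen Eqs.~(9) are exact, with $P=P_\perp=p$. Section 2 applies with $r_0$ and $m(r_0)$ in place of $R$ and $M$, and with constant $\Theta=\tau T_H(1+o(1))$. The outer region holds an entropy $O(M^3T_H^{n-1})=o(M^2)$. Hence, uniformly on the box,
\[
\frac{c_-}{\tau}-o(1)\le\frac{S}{S_H}\le\frac{c_+}{\tau}+o(1).
\]
The entropy is continuous in the parameters, since by (15) its integrand is bounded near the origin.

Three continuous functions on the box now change sign between opposite faces, for all large $M$:
\begin{itemize}
\item $m(R)-M$ is positive for $\lambda=0$ and negative for $\lambda=1$, because $0<m(R)-m(r_0)=O(M^{3-n})=o(M^{2-n/2})$.
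\item $S-S_H$ is positive for $\tau=\tau_1$ and negative for $\tau=4$.
\item $\Theta(R)-T_H$ is positive for $\kappa=\kappa_1$ and negative for $\kappa=\kappa_2$, by (36).
\end{itemize}
The Poincar\'e--Miranda theorem \cite{kulpa} states that $j$ continuous functions on a $j$-dimensional box, each with opposite signs on its own pair of opposite faces, have a common zero. We have thus proved the following.

\emph{For every equation of state in the above class, every constant $\zeta>0$, every $r_0/M$ with $x_0>\gamma$, and every sufficiently large $R/M$, there is for all large $M$ an exact stationary solution of the Einstein and Navier--Stokes equations, with the beam and screen described, that satisfies (7) and has $S=4\pi M^2$ exactly. It has positive pressure, obeys the dominant energy condition, has no horizon, and has a finite negative mass at the origin. Its luminosity is $L\asymp M^{3-2n}/\zeta$.}

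If $p=(\gamma-1)\rho$ at all densities, the luminosity can be specified further. Then $\tau\to c$ as $M\to\infty$. The entropy flux $L/\Theta$ increases outwards, so in (34) the convergence of $\Theta/(\tau T_H)$ to $f^{1/n}$ is monotone. By Dini's theorem it is uniform on $[\kappa_1,\kappa_2]$. Letting $R/M\to\infty$ after $M\to\infty$, we see that $\kappa$ approaches a root $\kappa_*$ of $f=c^{-n}$.

This root is unique. In terms of $k=\kappa/P^2$ and $\nu=xy/P\ge n$, Eqs.~(34) read
\begin{equation}
-xk_x=2\nu k,\qquad -x\nu_x=\nu\Big[\nu-1-\frac{(\gamma-1)\nu(\nu-n)}{kg}\Big]. \tag{37}
\end{equation}
Each right hand side increases with the other variable, strictly when $\nu>n$. Such a system preserves the componentwise order of its solutions \cite{smith}. A larger $\kappa$ thus gives larger $\nu$, and a strictly smaller $\ln f=n\ln x_0-\int_1^{x_0}\nu\,dx/x$.

The same comparison controls the position of the screen. A solution started deeper arrives at $x_0$ with $P<x_0^n$ and $\nu>n$, so $\kappa_*$ decreases as $x_0$ grows. By (35), $\kappa_*\ge\gamma c^{-n}(1-c^{-n})$. Therefore $\kappa_*$ has a finite positive limit, depending only on $\gamma$, as $r_0\to2M$. The luminosity
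\begin{equation}
L\simeq\frac{64\pi\kappa_*\,c^{2n}M^3\,p_H^2}{\zeta}, \tag{38}
\end{equation}
where $p_H$ is the pressure at the temperature $T_H$, is then insensitive to where the screen is placed.

\section{Concluding remarks}

Brevik's idea that viscosity can reconcile the self-screening atmosphere with Hawking's formula is correct, and it needs no tuning of $\gamma$. For a linear equation of state, the matching condition is that the redshifted temperature of the dense layer exceed $T_H$ by the factor $4\gamma/(7\gamma-6)$. In a steady flow this is also the factor by which dissipation multiplies the entropy flux. For $\gamma=4/3$, three eighths of the entropy that leaves the atmosphere must be produced by viscosity on the way out.

The two constructions have different scope. Those of Sec.~3 need no beam and only a vanishing relative stress, but they describe a single instant within the slowly varying approximation. Equation (28) shows that the agreement cannot extend over an interval of time. Those of Sec.~4 are exact and permanent, but they need the beam and the screen. Their viscous stress is a finite fraction of the pressure in the dilute outer region, so the law (4) is there an assumption about the matter, not the first term of an expansion. Also, $L$ is a net flux into surroundings at the temperature $T_H$, and should not be confused with the Hawking luminosity into empty space.

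We have not examined stability. The singularity at the origin, and the Planckian densities in the dense layer, are inherited from the original model.

\begin{thebibliography}{99}
\bibitem{hooft} G. 't Hooft, Nucl. Phys. Proc. Suppl. {\bf 68}, 174 (1998); gr-qc/9706058.
\bibitem{zurek} W. H. Zurek and D. N. Page, Phys. Rev. D {\bf 29}, 628 (1984).
\bibitem{hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{brevik} I. Brevik, Phys. Rev. D {\bf 61}, 124017 (2000); gr-qc/9906060.
\bibitem{anast} C. Anastopoulos and N. Savvidou, arXiv:2010.02279.
\bibitem{dounis} C. Dounis and C. Anastopoulos, arXiv:2604.13976.
\bibitem{banks} T. Banks, W. Fischler, A. Kashani-Poor, R. McNees and S. Paban, hep-th/0206096.
\bibitem{riojas} M. Riojas and M. J. Strassler, arXiv:2606.30797; M. Riojas, arXiv:2606.30798.
\bibitem{yokokura} Y. Yokokura, arXiv:2207.14274; arXiv:2309.00602.
\bibitem{kapusta} J. I. Kapusta, Phys. Rev. Lett. {\bf 86}, 1670 (2001); astro-ph/0008222.
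\bibitem{weinberg} S. Weinberg, Astrophys. J. {\bf 168}, 175 (1971).
\bibitem{andreasson} H. Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008).
\bibitem{kulpa} W. Kulpa, Amer. Math. Monthly {\bf 104}, 545 (1997).
\bibitem{smith} H. L. Smith, {\it Monotone Dynamical Systems} (American Mathematical Society, Providence, 1995), Chap.~3.
\end{thebibliography}

\end{document}
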